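\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\newtheorem{corollary}[theorem]{\scshape Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\scshape Definition}
\newtheorem{remark}[theorem]{\scshape Remark}
\newtheorem{problem}[theorem]{\scshape Problem}

\newcommand{\pf}{\mathsf{pf}}
\numberwithin{equation}{section}

\begin{document}

\title[Off-diagonally symmetric domino tilings]{A short proof of the Pfaffian formula for off-diagonally symmetric domino tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee proved that the off-diagonally symmetric domino tilings of an Aztec diamond with boundary defects are counted by the principal Pfaffians of one recursively defined matrix. We give a short, self-contained proof by induction on the order of the diamond. When the defects are recorded by anticommuting variables, adding one strip to the diamond amounts to a linear substitution followed by multiplication by a single factor. The theorem then reduces to a one-line identity between rational functions.
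\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric tilings of the Aztec diamond}

The lattice unit squares contained in $|x|+|y|\le n+1$ form the \textit{Aztec diamond} $AD(n)$. Elkies, Kuperberg, Larsen and Propp \cite{EKLP} showed that it has $2^{n(n+1)/2}$ domino tilings and related these tilings to alternating sign matrices. The tilings with rotational symmetry were counted by Yang \cite{Yang} and Ciucu \cite{Ciucu97}. More recently, Lee \cite{Lee23} defined a tiling analogue of Kuperberg's off-diagonally symmetric alternating sign matrices \cite{Kup02}, which we now recall.

The vertical symmetry axis of $AD(n)$ bisects a stack of $n$ blocks of size $2\times2$, called \textit{cells}. Write $[n]=\{1,\dotsc,n\}$, and let $b_1,\dotsc,b_n$ be the unit squares along the southwestern boundary, starting from the bottom (see Figure~\ref{fig.strip}).

\begin{definition}[Lee \cite{Lee23}]
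For $I\subseteq[n]$, delete from $AD(n)$ the squares $b_i$ with $i\notin I$, together with their mirror images in the vertical axis. A domino tiling of the remaining region is \textit{off-diagonally symmetric} if it equals its mirror image and each cell contains exactly one of its dominoes. The set of these tilings is denoted by $O(n;I)$.
\end{definition}

\subsection{Main results}

We give a new proof of the following theorem, which combines the two main theorems of \cite{Lee23}. As usual, a Pfaffian of odd order is $0$ and the empty Pfaffian is $1$.

\begin{theorem}[{Lee \cite[Theorems 1.2 and 1.4]{Lee23}}]\label{thm.main}
Let $A=[a_{i,j}]_{i,j\ge1}$ be the skew-symmetric matrix determined by
\begin{equation}\label{eq.rec}
a_{i,j}=
\begin{cases}
2, & 1=i<j,\\
a_{i-1,j}+a_{i,j-1}+a_{i-1,j-1}, & 1<i<j-1,\\
a_{i-1,j}+a_{i-1,j-1}+2(-1)^{i-1}, & 1<i=j-1.
\end{cases}
\end{equation}
Then for every $n$ and every $I\subseteq[n]$,
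\[
|O(n;I)|=\pf(A_I),\qquad\text{where } A_I=[a_{i,j}]_{i,j\in I}.
\]
\end{theorem}

We also recover the expression of $A$ in terms of the Schr\"oder triangle $s_{p,q}$ (Section~\ref{sec.sch}).

\begin{corollary}[{Lee \cite[Corollary 1.5]{Lee23}}]\label{cor.main}
If $1\le i<j$, then
\[
a_{i,j}=2\sum_{\ell=1}^{i}(-1)^{\ell-1}s_{i-\ell,\,j-\ell-1}.
\]
\end{corollary}

The only earlier proof of Theorem~\ref{thm.main} that we know is the original one; the later papers \cite{Lee24,BL} quote the result. That proof converts tilings into non-intersecting paths and adapts Stembridge's sign-reversing involution \cite{Stem90} to paired endpoints. It then reaches \eqref{eq.rec} through a second graph, a recurrence for pairs of paths on that graph, and a case analysis. Our proof needs none of these steps and invokes no theorem on paths or matchings. We remove one strip from the tiling itself, and a single induction yields the Pfaffian and its entries together.

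The ingredients have precedents. Cutting a tiling along diagonals into interlacing configurations, and passing between them by fermionic transfer operators, is a standard method; see Bouttier, Chapuy and Corteel \cite{BCC}, who also treat free boundaries. Our Lemma~\ref{lemma.strip} is an elementary form of one such transfer step. Paul and Saikia \cite{PS} gave inductive sum formulas for diagonally symmetric tilings, and Chhita and Young \cite{CY} solved recurrences for boundary defects by generating functions. The description of Pfaffians by anticommuting variables is classical, and its behavior under linear substitutions is a form of the minor summation formula \cite{IW}. Pfaffian formulas for boundary defects in general planar graphs appear in \cite{Ciucu15,GJL}. What we add is the recursion \eqref{eq.peel} for the off-diagonal class, and the observation that \eqref{eq.fixed} matches it with Lee's recurrence.

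The paper proceeds as follows. Section~\ref{sec.pre} fixes notation. In Section~\ref{sec.enum} we derive the recursion for tilings, and in Section~\ref{sec.entries} we prove Theorem~\ref{thm.main} and Corollary~\ref{cor.main}. Section~\ref{sec.open} contains a further application and a question.

\section{Preliminaries}\label{sec.pre}

We recall how Pfaffians arise from anticommuting variables (Section~\ref{sec.pf}), and we define the numbers that appear in the corollary (Section~\ref{sec.sch}).

\subsection{Pfaffians}\label{sec.pf}

Let $\Lambda_n$ be the exterior algebra over $\mathbb{Q}$ with generators $e_1,\dotsc,e_n$, so that $e_ie_j=-e_je_i$ and $e_i^2=0$. In $\Lambda_n$ we put $e_i=0$ for $i>n$. The products $e_I=e_{i_1}\dotsm e_{i_r}$, where $I=\{i_1<\dots<i_r\}\subseteq[n]$, form a basis. Linear combinations of the generators also anticommute and square to zero, so substituting such combinations for the generators defines an algebra homomorphism.

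Elements $\alpha,\beta$ of degree two are central and nilpotent. Hence $\exp(\alpha)=\sum_k\alpha^k/k!$ is a finite sum and $\exp(\alpha+\beta)=\exp(\alpha)\exp(\beta)$. For a skew-symmetric matrix $M=[m_{i,j}]$ we obtain
\begin{equation}\label{eq.pf}
\exp\Bigl(\sum_{1\le i<j\le n}m_{i,j}e_ie_j\Bigr)
=\prod_{1\le i<j\le n}(1+m_{i,j}e_ie_j)
=\sum_{I\subseteq[n]}\pf(M_I)\,e_I .
\end{equation}
The last equality is the definition of $\pf(M_I)$ as a signed sum over the partitions of $I$ into pairs.

\subsection{The Schr\"oder triangle}\label{sec.sch}

Let $s_{p,q}$ count the paths from $(0,0)$ to $(p,q)$ with steps $(1,0)$, $(0,1)$, $(1,1)$ that stay in the half-plane $y\ge x$. Thus $s_{0,0}=1$, and $s_{p,q}=0$ unless $0\le p\le q$. In all remaining cases, removing the last step gives
\begin{equation}\label{eq.sch}
s_{p,q}=s_{p-1,q}+s_{p,q-1}+s_{p-1,q-1}.
\end{equation}

\section{Enumeration by removing a strip}\label{sec.enum}

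We treat all sets of defects at once by setting
\[
Z_n=\sum_{I\subseteq[n]}|O(n;I)|\,e_I\in\Lambda_n .
\]
Since $AD(0)$ is empty, $Z_0=1$. Now fix $n\ge1$. We count the ways to cover one strip in Section~\ref{sec.strip}, and express $Z_n$ through $Z_{n-1}$ in Section~\ref{sec.peel}. Both answers involve the elements
\begin{equation}\label{eq.g}
g_j=\sum_{k>j}(e_k+e_{k+1})\in\Lambda_n\qquad(j\ge0),
\end{equation}
which vanish for $j\ge n$.

\subsection{One strip}\label{sec.strip}

For $1\le k\le n$, let $w_k$ be the square directly above $b_k$, and let $c_{k-1}$ be the square directly to the right of $w_k$. In particular, $c_0$ is the mirror image of $w_1$. The neighbors of $w_k$ in $AD(n)$ are $b_k,b_{k+1},c_{k-1},c_k$, except that $b_{n+1}$ and $c_n$ do not exist.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \r in {1,2,3}{
  \fill[black!12] (-\r,\r-3) rectangle (\r,5-\r);
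}
\foreach \r in {1,2,3,4}{
  \foreach \s in {1,...,\r}{
    \draw[black!55] (-\s,\r-5) rectangle ++(1,1);
    \draw[black!55] (\s-1,\r-5) rectangle ++(1,1);
    \draw[black!55] (-\s,4-\r) rectangle ++(1,1);
    \draw[black!55] (\s-1,4-\r) rectangle ++(1,1);
  }
}
\foreach \k in {-4,-2,0,2}{
  \draw[red,very thick] (-1,\k) rectangle ++(2,2);
}
\draw[dashed] (0,-4.5)--(0,4.5);
\foreach \k in {1,2,3,4}{
  \node at (0.5-\k,\k-4.5) {$b_{\k}$};
  \node at (0.5-\k,\k-3.5) {$w_{\k}$};
}
\foreach \k in {0,1,2,3}{
  \node at (0.5-\k,\k-2.5) {$c_{\k}$};
}
\end{tikzpicture}
\caption{The diamond $AD(4)$, its four cells (outlined in red), and the inner copy of $AD(3)$ (shaded).}
\label{fig.strip}
\end{figure}

Let $J\subseteq\{0,\dotsc,n-1\}$. A \textit{$J$-strip} is a set of $n$ disjoint dominoes in $AD(n)$, one covering each $w_k$, such that $c_j$ is left uncovered exactly when $j\in J$. The \textit{weight} of any set of dominoes is $e_I$, where $I$ consists of those $i$ for which $b_i$ is covered.

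\begin{lemma}\label{lemma.strip}
For $J=\{j_1<\dots<j_r\}$, the total weight of the $J$-strips is $g_J:=g_{j_1}\dotsm g_{j_r}$.
\end{lemma}

\begin{proof}
Sort the strips by the set $K$ of indices $k$ for which $w_k$ is paired with $b_k$ or $b_{k+1}$. The other dominoes must tile what remains of the zigzag
\[
c_0,\ w_1,\ c_1,\ w_2,\ \dotsc,\ c_{n-1},\ w_n
\]
after deleting the $c_j$ with $j\in J$ and the $w_k$ with $k\in K$. Such a tiling exists, and is then unique, exactly when all remaining pieces have even length. This means that the deleted squares occur in the order $c,w,\dotsc,c,w$. In other words, $K=\{k_1<\dots<k_r\}$ with
\[
j_t<k_t\le j_{t+1}\quad(1\le t\le r),\qquad\text{where } j_{r+1}=n .
\]

For such a set $K$, each $w_{k_t}$ chooses $b_{k_t}$ or $b_{k_t+1}$, and no square may be chosen twice. These choices have total weight
\[
(e_{k_1}+e_{k_1+1})\dotsm(e_{k_r}+e_{k_r+1}).
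\]
Indeed, a term of the expansion vanishes if it repeats an index or contains $e_{n+1}$, and in every other term the indices are already increasing. Summing each $k_t$ over its range gives
\[
(g_{j_1}-g_{j_2})(g_{j_2}-g_{j_3})\dotsm(g_{j_r}-g_{n}).
\]
Since $g_n=0$ and $g_j^2=0$, multiplying out from the right leaves $g_{j_1}\dotsm g_{j_r}$.
\end{proof}

\subsection{The recursion}\label{sec.peel}

Let $\Phi\colon\Lambda_{n-1}\to\Lambda_n$ be the algebra homomorphism with $\Phi(e_j)=g_j$ for $j\in[n-1]$.

\begin{proposition}\label{prop.peel}
For $n\ge1$ we have
\begin{equation}\label{eq.peel}
Z_n=(1+e_1g_0)\,\Phi(Z_{n-1}).
\end{equation}
\end{proposition}

\begin{proof}
Removing all the $b_k$, all the $w_k$ and their mirror images from $AD(n)$ leaves a copy of $AD(n-1)$. Its southwestern boundary squares are $c_1,\dotsc,c_{n-1}$, and its cells are those of $AD(n)$ other than the bottom one.

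In a tiling counted by $Z_n$, the dominoes lying inside this copy form an element of $O(n-1;J)$ for some $J\subseteq[n-1]$. Call the other dominoes \textit{outer}. Once $J$ is fixed, the inner and outer parts can be chosen independently, and the weight depends only on the outer part.

By symmetry, vertical dominoes inside a cell come in pairs. The condition on the bottom cell therefore says that exactly one of $w_1$ and $b_1$ is paired with its mirror image. Accordingly, the outer part consists of one of the following two configurations, completed by reflection.
\begin{itemize}
\item If $w_1$ is paired with its mirror image $c_0$, we have an arbitrary $J$-strip. By Lemma~\ref{lemma.strip}, the total weight is $g_J$.
\item If $b_1$ is paired with its mirror image, we have this domino together with an arbitrary $(\{0\}\cup J)$-strip that avoids $b_1$. The total weight is $e_1g_0g_J$, because multiplication by $e_1$ kills the strips that cover $b_1$.
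\end{itemize}
Hence $Z_n=\sum_{J\subseteq[n-1]}|O(n-1;J)|\,(1+e_1g_0)\,g_J$. Since $g_J=\Phi(e_J)$, this is \eqref{eq.peel}.
\end{proof}

\section{The entries of the matrix}\label{sec.entries}

In Section~\ref{sec.gf} we rewrite \eqref{eq.rec} in a form parallel to \eqref{eq.peel}. The main results follow in Section~\ref{sec.proof}.

\subsection{A generating function}\label{sec.gf}

Put $a_{i,j}=0$ when $i=0$ or $j=0$, and let
\[
F=\sum_{i,j\ge1}a_{i,j}x^iy^j,\qquad \varphi(x)=\frac{x(1+x)}{1-x}.
\]

\begin{lemma}\label{lemma.gf}
We have
\begin{equation}\label{eq.fixed}
F=x\varphi(y)-\varphi(x)y+\varphi(x)\varphi(y)F .
\end{equation}
\end{lemma}

\begin{proof}
The array $a_{i,j}-a_{i-1,j}-a_{i,j-1}-a_{i-1,j-1}$, for $i,j\ge1$, is skew-symmetric. By \eqref{eq.rec} it equals $2(-1)^{i-1}$ for $j=i+1$ and $0$ for $j>i+1$, including when $i=1$. Therefore
\begin{equation}\label{eq.gf}
(1-x-y-xy)F=\sum_{i\ge1}2(-1)^{i-1}(xy)^i(y-x)=\frac{2xy(y-x)}{1+xy}.
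\end{equation}
It follows that
\[
\bigl(1-\varphi(x)\varphi(y)\bigr)F
=\frac{(1+xy)(1-x-y-xy)}{(1-x)(1-y)}\,F
=\frac{2xy(y-x)}{(1-x)(1-y)}
=x\varphi(y)-\varphi(x)y,
\]
as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main} and Corollary \ref{cor.main}}\label{sec.proof}

Let $\omega_n=\sum_{1\le i<j\le n}a_{i,j}e_ie_j$. By \eqref{eq.pf}, the theorem asserts that $Z_n=\exp(\omega_n)$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
For $n=0$ both sides equal $1$. For $n\ge1$, replace each monomial $x^iy^j$ in \eqref{eq.fixed} by $e_ie_j\in\Lambda_n$; only finitely many terms survive. Since $x^j\varphi(x)=\sum_{k>j}(x^k+x^{k+1})$, comparison with \eqref{eq.g} shows that the result is
\[
2\omega_n=e_1g_0-g_0e_1+\sum_{i,j\ge1}a_{i,j}g_ig_j=2e_1g_0+2\Phi(\omega_{n-1}).
\]
Now $(e_1g_0)^2=0$, so the induction hypothesis and Proposition~\ref{prop.peel} give
\[
\exp(\omega_n)=(1+e_1g_0)\,\Phi\bigl(\exp(\omega_{n-1})\bigr)=(1+e_1g_0)\,\Phi(Z_{n-1})=Z_n .\qedhere
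\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
Let $t_{i,j}$ be the coefficient of $x^iy^j$ in $(1+xy)F$. Then $t_{i,j}=a_{i,j}+a_{i-1,j-1}$ for $i,j\ge1$, and we have $t_{0,j}=t_{i,i}=0$ and $t_{1,2}=2$. By \eqref{eq.gf},
\[
t_{i,j}=t_{i-1,j}+t_{i,j-1}+t_{i-1,j-1}\qquad\text{for } 1\le i<j,\ (i,j)\ne(1,2).
\]
Comparing with \eqref{eq.sch} and its boundary values, we find $t_{i,j}=2s_{i-1,j-2}$ for $1\le i<j$. Thus $a_{i,j}=2s_{i-1,j-2}-a_{i-1,j-1}$, and applying this relation $i$ times proves the corollary.
\end{proof}

\begin{remark}
As an illustration, \eqref{eq.peel} gives $Z_1=1$, $Z_2=1+2e_1e_2$, and
\begin{align*}
Z_3&=1+2e_1e_2+2e_1e_3+2e_2e_3,\\
Z_4&=(1+2e_1e_2+2e_1e_3+2e_1e_4)(1+2e_2e_3+6e_2e_4+10e_3e_4).
\end{align*}
The entries of $A_{[4]}$ are visible in the last line, and $|O(4;[4])|=20-12+4=12$.
\end{remark}

\section{A further application and an open problem}\label{sec.open}

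The same argument counts the symmetric tilings in which exactly one cell violates the off-diagonal condition. Let $N_n\in\Lambda_n$ be their total weight over all sets of defects, so that $N_0=0$. The proof of Proposition~\ref{prop.peel} excluded two cases, namely that both or neither of $b_1,w_1$ are paired across the axis. These have weights $e_1g_J$ and $g_0g_J$, and so
\[
N_n=(e_1+g_0)\,\Phi(Z_{n-1})+(1+e_1g_0)\,\Phi(N_{n-1}).
\]
The first term equals $(e_1+g_0)Z_n$, because $(e_1+g_0)e_1g_0=0$. By induction, $N_n=\bigl(\sum_if_ie_i\bigr)Z_n$, where $f=\sum_{i\ge1}f_ix^i$ solves $f=x+\varphi+\varphi f$. Hence $f=2x/(1-2x-x^2)$, whose coefficients are twice the Pell numbers. For odd $n$ and no defects, the number of these tilings is therefore
\[
\sum_{i=1}^n(-1)^{i-1}f_i\,\pf(A_{[n]\setminus\{i\}}).
\]
This is the bordered Pfaffian of \cite[Theorem 1.4]{Lee24}, expanded along its last column.

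Lee \cite[Conjecture 1.6]{Lee23} also conjectured that $|O(2n;[2n])|=2^no_{n-1}o_n$ for a sequence of integers $o_n$. We have not addressed that conjecture here.

\begin{problem}
Can this factorization be deduced from the recursion \eqref{eq.peel}?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BCC}
J.~Bouttier, G.~Chapuy and S.~Corteel, \textit{From Aztec diamonds to pyramids: steep tilings}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5921--5959.

\bibitem{BL}
S.~H.~Byun and Y.-L.~Lee, \textit{Block diagonally symmetric lozenge tilings}, arXiv:2503.19249.

\bibitem{CY}
S.~Chhita and B.~Young, \textit{Coupling functions for domino tilings of Aztec diamonds}, Adv. Math. \textbf{259} (2014), 173--251.

\bibitem{Ciucu97}
M.~Ciucu, \textit{Enumeration of perfect matchings in graphs with reflective symmetry}, J. Combin. Theory Ser. A \textbf{77} (1997), 67--97.

\bibitem{Ciucu15}
M.~Ciucu, \textit{A generalization of Kuo condensation}, J. Combin. Theory Ser. A \textbf{134} (2015), 221--241.

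\bibitem{EKLP}
N.~Elkies, G.~Kuperberg, M.~Larsen and J.~Propp, \textit{Alternating-sign matrices and domino tilings (Parts I and II)}, J. Algebraic Combin. \textbf{1} (1992), 111--132 and 219--234.

\bibitem{GJL}
A.~Giuliani, I.~Jauslin and E.~H.~Lieb, \textit{A Pfaffian formula for monomer-dimer partition functions}, J. Stat. Phys. \textbf{163} (2016), 211--238.

\bibitem{IW}
M.~Ishikawa and M.~Wakayama, \textit{Minor summation formula of Pfaffians}, Linear Multilinear Algebra \textbf{39} (1995), 285--305.

\bibitem{Kup02}
G.~Kuperberg, \textit{Symmetry classes of alternating-sign matrices under one roof}, Ann. of Math. (2) \textbf{156} (2002), 835--866.

\bibitem{Lee23}
Y.-L.~Lee, \textit{Off-diagonally symmetric domino tilings of the Aztec diamond}, Electron. J. Combin. \textbf{30}(4) (2023), Paper No.~4.20. Statement numbers refer to arXiv:2303.02750.

\bibitem{Lee24}
Y.-L.~Lee, \textit{Off-diagonally symmetric domino tilings of the Aztec diamond of odd order}, arXiv:2404.09057.

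\bibitem{PS}
P.~Paul and M.~P.~Saikia, \textit{Symmetric domino tilings of Aztec diamonds}, arXiv:2410.23324.

\bibitem{Stem90}
J.~R.~Stembridge, \textit{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. \textbf{83} (1990), 96--131.

\bibitem{Yang}
B.-Y.~Yang, \textit{Two enumeration problems about the Aztec diamonds}, Ph.D. thesis, MIT, 1991.

\end{thebibliography}

\end{document}
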